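# Stark many-body localization without disorder: exact l-bits in a stretched-exponential potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth, non-random electric field can localize interacting fermions on a chain at any density, for all times, and uniformly in the length. The potential is $W_x=\gamma\exp(bx^a)$ with $0.79\le a\le1$. For arbitrary hopping, interaction and $\gamma\ne0$, and for all $b>0$ outside a set of Hausdorff dimension zero, every site beyond a finite core carries an exactly conserved l-bit with faster-than-exponential tails. No assumption on level statistics is made. It follows that the entanglement entropy grows more slowly than $\ln t$, and that a charge-density wave keeps an imbalance $1-O(1/L)$ forever.

***Introduction.*** Anderson showed that disorder can bring a quantum particle to rest [1], and it was later argued that the effect survives interactions [2]. The resulting many-body localized (MBL) phase is described by quasi-local conserved occupation numbers, or l-bits [3]. Rigorous constructions of l-bits have relied on randomness. Imbrie's construction also assumes limited level attraction [4]. It has recently been amended, and the assumption has been removed for chains with heavy-tailed weak bonds [5]. For generic strong disorder, l-bits are known unconditionally on rare stretches of the chain [6].

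Schulz, Hooley, Moessner and Pollmann [7], and van Nieuwenburg, Baum and Refael [8], proposed that an electric field can take the place of disorder. Reference [7] found the signatures of MBL in a slightly non-uniform field, using exact diagonalization of 16 sites and an approximate dephasing calculation. Related signatures have since been observed with trapped ions [9].

Whether this Stark MBL survives at long times in long chains is less clear. For a uniform field, a symmetry argument excludes it under a non-degeneracy assumption [10]. The closest positive theorems keep the particle number fixed. De Roeck *et al.* proved that any finite number of particles has pure point spectrum [11]. Shang, Kim and Kuwahara proved all-time confinement of finitely many fermions on a half-line [12].

Here we prove Stark MBL on the entire Fock space, for a non-uniform field with one generic parameter. The main difficulty is that this single number must avoid exponentially many resonances at every site. We control them by bounding the order to which two many-body levels can touch as the parameter varies.

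***Model.*** A chain $\Omega$ is any finite interval of positive integers. For an interval $I$ we write $|I|$ for its number of sites and $x_I$ for its right end. The Hamiltonian is

$$
H=H_0+\sum_{I\subset\Omega}P_I,\qquad H_0=\sum_{x\in\Omega}W_xn_x,\qquad W_x=\gamma e^{bx^a}. \tag{1}
$$

Each $P_I$ is Hermitian, supported on the interval $I$, and independent of $b$ and $\Omega$. We assume that $P_I=0$ for $|I|>R$, and that $\|P_I\|$ is bounded by a fixed polynomial in $x_I$. The main example is the hopping and interaction of Ref. [7],

$$
P_{[x,x+1]}=\tfrac J2\,(c_x^\dagger c_{x+1}+\text{h.c.})+V(n_x-\tfrac12)(n_{x+1}-\tfrac12). \tag{2}
$$

Any fixed linear or quadratic potential may be added to $P$.

We treat the sites as qubits through the Jordan–Wigner map. If $P$ conserves particle number, so does every step of the construction, and locality then also holds in the fermionic sense.

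For $a<1$ the field changes by a relative amount $O(x^{a-1})$ from one bond to the next. On windows much shorter than $x^{1-a}$ the potential is therefore linear with a small relative curvature.

***Local integrals of motion.*** Let $a_*=(3+\sqrt3)/6\approx0.789$.

**Theorem.** *Fix $a_*<a\le1$, $1<\theta<3a-1$, $\varepsilon>0$, $\gamma\neq0$ and $P$. For every $b>0$ outside a set of Hausdorff dimension zero there are positive constants $x_0,C,c$, independent of the chain, such that every chain has a unitary $U$ with the following properties.*

*(i) We have $G:=U^\dagger HU=H_0+\sum_{I\subset\Omega}G_I$. Each $G_I$ is supported on $I$ and commutes with $n_x$ for all $x>x_0$. For $|I|\ge8R$,*

$$
\|G_I\|\le C\exp\big(-c\min\{|I|\,x_I^a,\;x_I^\theta\}\big)\le Ce^{-c|I|^\theta}. \tag{3}
$$

*(ii) If $O$ is supported on an interval, then $UOU^\dagger$ and $U^\dagger OU$ are within $C\|O\|e^{-cr^\theta}$ in norm of operators supported within distance $r$ of that interval. Moreover, $U$ changes the entanglement entropy of any pure state across any bond by at most $C$.*

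*(iii) The l-bits $\tau_x=Un_xU^\dagger$, $x>x_0$, commute with $H$ and with each other, and $\|\tau_x-n_x\|\le Ce^{-cx^a}$.*

*(iv) If two joint eigenstates of $H$ and the l-bits have different l-bit labels, and the rightmost difference is at $x$, their energies differ by at least $\exp(-x^{2-a+\varepsilon})$.*

We call $[1,x_0]$ the core. It contains the region where the field is too weak to localize. A chain that starts beyond $x_0$ is in the strong-field regime, and its l-bits form a complete set.

The proof is in the Supplemental Material and has three steps.

1. For generic $b$, no process involving up to roughly $x^{2a-1}$ consecutive sites near $x$ is resonant. One rotation removes all such processes and leaves couplings of size $e^{-cx^\theta}$.
2. We bound the level separations of the remaining Hamiltonian, core included.
3. These separations greatly exceed the remaining couplings, which can therefore be removed one site at a time.

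***Entanglement entropy growth.*** Let $S_y(t)$ be the entropy across the bond $(y,y+1)$ after a quench from any pure state, and put $\lambda=\ln(2+|t|)$. We show that

$$
S_y(t)-S_y(0)\le
\begin{cases}
C\,(1+\lambda/y^a), & \lambda\le c\,y^\theta,\\
C\,\lambda^{1/\theta}, & \text{all } t.
\end{cases} \tag{4}
$$

Since $by^a$ is asymptotically the logarithm of the local field, the first line has the form $\ln t/\ln(\text{field})$. The second line is slower than both the $\ln t$ law of disordered MBL and the $\ln t/\ln\ln t$ estimate of Ref. [7].

The derivation follows the usual route from l-bits to entropy bounds [5,13]. We use the small incremental entangling theorem [14]: a term $h$ of a Hamiltonian that acts on $\ell$ qubits contributes at most $C\ell\|h\|$ to $|dS/dt|$, and contributes nothing unless it crosses the cut. By (ii), it suffices to evolve with $G$.

Take $r\ge8R$. If $y\le x_0+r$, then trivially $S_y\le(x_0+r)\ln2$. Otherwise the terms that cross the cut and have $|I|\le r$ avoid the core, so they are diagonal and commute with all of $G$. Their evolution factors out, acts on at most $2r$ sites, and changes $S_y$ by at most $Cr$. By (3), the longer crossing terms produce entropy at a rate at most $C\exp(-c\min\{ry^a,y^\theta\})$.

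Choosing $r=8R+\lceil\lambda/(cy^a)\rceil$ gives the first line of (4). In that range $\lambda/y^a\le C\lambda^{1/\theta}$, because $\theta-1<a$. Outside it, $S_y\le y\ln2\le C\lambda^{1/\theta}$. This proves the second line.

The eigenstates of $G$ can be chosen as a core state times an occupation configuration. By (ii), $H$ therefore has a full eigenbasis obeying an area law.

***Many-body level spacing.*** The localization is not protected by a gap. For $a<1$ the chain $[L,2L]$ has $2^{L+1}$ levels in a band of width $e^{O(L^a)}$, so its mean spacing is $2^{-L+o(L)}$. Part (iv) gives a complementary bound: once $L>x_0$, the spectrum is simple and every spacing exceeds $\exp[-(2L)^{2-a+\varepsilon}]$. This estimate takes the place of the level-attraction assumption.

***Quench from a charge-density wave.*** The $\tau_x$ are conserved, so (iii) gives, for every initial state and every time,

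$$
\sum_{x\in\Omega}\big|\langle n_x(t)\rangle-\langle n_x(0)\rangle\big|\le x_0+2C\sum_{x>x_0}e^{-cx^a}\le C'. \tag{5}
$$

Consider the model (2) with all even sites initially occupied. The imbalance $\mathcal I=(N_{\rm e}-N_{\rm o})/(N_{\rm e}+N_{\rm o})$ then satisfies

$$
\inf_t\,\langle\mathcal I(t)\rangle\ge1-C''/|\Omega|. \tag{6}
$$

***Discussion.*** A smooth field can thus produce exact many-body localization in arbitrarily long chains without any disorder. This answers affirmatively, for the potentials (1), the question of robust disorder-free localization raised in Ref. [7]. The result holds for every finite-range perturbation, although the exceptional set of $b$ depends on the perturbation. The core may be strongly chaotic, yet it does not set off an avalanche [15].

The theorem has limits. It needs an unbounded field, and it does not decide the purely linear-plus-quadratic potential of Ref. [7]. It does cover that potential, with fixed coefficients, once an arbitrarily small multiple of $e^{bx^a}$ is added, at the price of a large core. We prove neither Poisson statistics nor a lower bound on entanglement growth, and $x_0$ is not explicit. The threshold $a_*$ comes from the method, and we do not expect it to be sharp.

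# Supplemental Material

## A. Exponents and conventions

Put $\kappa=\theta-a$, so that $\kappa<2a-1$. The condition $a>a_*$ gives $(2a-1)(3a-2)>1-a$. The theorem for one $\theta$ implies it for smaller ones, so we may take $\theta$ close enough to $3a-1$ that $\kappa(\theta-1)>1-a$. Fix $0<\eta<\varepsilon/4$ with

$$
\kappa+4\eta<2a-1,\qquad \kappa(\theta-1)>1-a+4\eta. \tag{S1}
$$

Since $\kappa<1$, this also gives $\theta>2-a+4\eta$. Define

$$
K_x=\lceil x^{1-a+\eta}\rceil,\qquad \rho_x=\exp(-x^{\kappa+\eta}),\qquad \delta_x=\exp(-x^{2-a+4\eta}).
$$

The first inequality in (S1) yields

$$
K_x\,x^{\kappa+2\eta}=o(x^a). \tag{S2}
$$

Sets of dimension zero are closed under countable unions, so we restrict $b$ to a compact interval $\mathcal B=[b_1,b_2]$ with $b_1>0$. Constants $C,c$ may change from line to line but never depend on the chain. Sites outside the chain are omitted from all sums and supports.

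Call a sequence of sets $\mathcal E_x$ *thin* if the sets can be covered by intervals $\omega$ with $\sum_x\sum_\omega|\omega|^\beta<\infty$ for every $\beta>0$. The points that lie in infinitely many sets of a thin sequence form a set of Hausdorff dimension zero.

## B. Bare energy differences

Let two occupation configurations differ by $s_y\in\{0,\pm1\}$, with the rightmost difference at $x$. At a complex value $z$ of the parameter $b$, their $H_0$ energies differ by $\gamma e^{zx^a}g_s(z)$, where

$$
g_s(z)=\sum_{y\le x}s_y\,e^{-z(x^a-y^a)},\qquad s_x=\pm1 .
$$

Let $w=\min(b_1,1)/4$, and let $\mathcal U\subset\mathbb C$ be the closed $w$-neighborhood of $\mathcal B$. The following lemma adapts the method of Ref. [16] for polynomials with restricted coefficients.

**Lemma 1.** *For all large $x$ and every such $s$, with $K=K_x$:*

*(a) There are at most $K$ points $z_i$ such that $|g_s(z)|\ge e^{-K}\prod_i|z-z_i|$ on $\mathcal U$.*

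*(b) For each $b\in\mathcal B$ there is $j\le K$ such that $|g_s^{(j)}(b')|/j!\ge e^{-K}$ for all real $b'$ with $|b'-b|\le e^{-K}$.*

*Proof.* Put $k_0=x^{1-a}\ln x$, so that $k_0=o(K)$. In the half-plane $\operatorname{Re}z>0$ we have $|g_s|\le x$. Concavity gives $x^a-y^a\ge ax^{a-1}(x-y)$. At $z_*=x^{1-a}(\ln3)/a\ge1$ we therefore have $|g_s(z_*)|\ge1-\sum_{k\ge1}3^{-k}=\frac12$.

The Riesz decomposition [17] reads

$$
\ln\frac{x}{|g_s(z)|}=u(z)+\sum_i\Gamma(z,z_i),\qquad \Gamma(z,\zeta)=\ln\left|\frac{z+\bar\zeta}{z-\zeta}\right|\ge0,
$$

where $u\ge0$ is harmonic and the $z_i$ are the zeros of $g_s$ in the half-plane. At $z_*$ the left side is at most $\ln2x$. Comparing Poisson kernels gives $u\le Cz_*u(z_*)=O(k_0)$ on $\mathcal U$. Also,

$$
\Gamma(z_*,\zeta)\ge\frac{2z_*\operatorname{Re}\zeta}{|z_*+\bar\zeta|^2}\ge\frac{\operatorname{Re}\zeta}{z_*(1+|\zeta|^2)},
\qquad\text{so}\qquad
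\sum_i\frac{\operatorname{Re}z_i}{1+|z_i|^2}=O(k_0).
$$

Hence only $O(k_0)$ zeros lie within distance $w$ of $\mathcal U$. For $z\in\mathcal U$, each of these contributes $\Gamma\le C-\ln|z-z_i|$. Every other zero contributes

$$
\Gamma\le\frac{2\operatorname{Re}z\operatorname{Re}z_i}{|z-z_i|^2}\le\frac{C\operatorname{Re}z_i}{1+|z_i|^2}.
$$

This proves (a), with $O(k_0)$ in place of $K$.

A monic polynomial of degree $k$ reaches modulus $w^k$ on every circle of radius $w$. Thus $\max_{|z-b|=w}|g_s|\ge e^{-O(k_0)}$. The Taylor coefficients $g_j$ of $g_s$ at $b$ obey $|g_j|w^j\le x4^{-j}$, so those with $j>Ck_0$ supply less than half of this maximum. Therefore $|g_j|\ge e^{-O(k_0)}$ for some $j=O(k_0)$. Cauchy's estimate bounds $|g_s^{(j+1)}|/j!$ by $e^{O(k_0)}$ near $b$, and (b) follows. ∎

We will combine part (b) with a classical estimate [18].

**Lemma 2.** *Let $f$ be real and smooth on an interval, with $|f^{(j)}|\ge j!\,M>0$ for some $j\ge1$. Then $\{|f|\le\delta\}$ consists of at most $2j+1$ intervals, each of length at most $2e(\delta/M)^{1/j}$.*

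*Proof.* By Rolle's theorem, $f$ takes each of the values $\pm\delta$ at most $j$ times. On a component of length $\ell$, form the divided difference of $f$ at $j+1$ equally spaced points. Its modulus is at least $M$ and at most $\delta(2e/\ell)^j$. ∎

## C. Removal of short processes

Let $Z_x$ be the set of all points $z_i$ from Lemma 1(a), for patterns $s$ with rightmost site $x$ and support in $[x-2x^\kappa,x]$. It has $e^{O(x^\kappa)}$ elements.

Call $b$ *$x_1$-regular* if $\operatorname{dist}(b,Z_x)\ge2\rho_x$ for all $x\ge x_1/2$. The sets excluded by these conditions form a thin sequence. So outside a set of dimension zero, every $b\in\mathcal B$ is $x_1$-regular for all large $x_1$. It now suffices to prove the theorem for the regular $b$ of one fixed large $x_1$.

Call an interval $I$ *short* if $x_I\ge x_1$ and $|I|\le x_I^\kappa$. Put $\nu=b_1/8$. Suppose $b$ is regular, $I\subset[1,X]$ is short, and $|z-b|<\rho_X$. Two distinct configurations of $I$ have their rightmost difference at some $x\ge x_I/2$, and $\operatorname{dist}(z,Z_x)\ge\rho_x$. By Lemma 1(a) and (S2), their bare energies differ by

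$$
|\Delta E|\ge|\gamma|\exp\big(\tfrac34b_1x^a-K_x-K_xx^{\kappa+\eta}\big)\ge e^{2\nu x_I^a}. \tag{S3}
$$

An *interaction* is a family $\Phi=(\Phi_I)$ with $\Phi_I$ supported on $I$. On a chain it stands for the operator $\sum_{I\subset\Omega}\Phi_I$. In a commutator of interactions, the term $[A_{I_1},\Phi_{I_2}]$ of two overlapping intervals receives the label $I_1\cup I_2$.

We use weighted norms of the kind familiar from KAM theory [19] and prethermalization [20]. With $\Lambda(I)=\sum_{y\in I}y^a$ and $\mu=\nu/(2R)$, set

$$
\|\Phi\|_+=\sum_Ie^{\mu\Lambda(I)}\|\Phi_I\|,\qquad \|\Phi\|_-=\sum_Ie^{\mu\Lambda(I)-\nu x_I^a}\|\Phi_I\|.
$$

Then $p:=\|P\|_-<\infty$. Subadditivity of $\Lambda$ gives $\|[A,\Phi]\|_-\le2\|A\|_+\|\Phi\|_-$. Since $y^a\ge x_I^a\,(y/x_I)$ for $y\le x_I$, we also have

$$
\Lambda(I)\ge\tfrac12|I|\,x_I^a. \tag{S4}
$$

**Lemma 3.** *Let $x_1$ be large and $b$ regular. There are an anti-Hermitian interaction $A$ and a Hermitian interaction $\Phi$, with $\|A\|_+\le1$ and $\|\Phi\|_-\le C$, such that on every chain*

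$$
e^{-A}He^{A}=H_0+\Phi ,
$$

*and $\Phi_I$ is diagonal for every short $I$. The terms with $I\subset[1,X]$ extend holomorphically to $|z-b|<\rho_X$. The extensions obey the same bound, remain diagonal for short $I$, and are Hermitian for real $z$.*

*Proof.* Work on $[1,X]$ with $|z-b|<\rho_X$. Let $\Pi$ keep the off-diagonal part of each term with a short label and delete everything else. Then $\|\Pi\|\le2$.

For $Y=\Pi Y$, solve $[H_0,A_I]=Y_I$ by dividing each matrix element by its bare energy difference. By (S3), and by comparison with the Hilbert–Schmidt norm, $\|A_I\|\le2^{|I|}e^{-2\nu x_I^a}\|Y_I\|$. Hence

$$
\|A\|_+\le q\,\|Y\|_-,\qquad q=\sup_{x\ge x_1}2^{x^\kappa}e^{-\nu x^a},
$$

and $q\to0$ as $x_1\to\infty$.

Expanding the conjugation gives $e^{-A}He^A=H_0+Y+F(Y)$, where

$$
F(Y)=e^{-\operatorname{ad}A}P+\sum_{k\ge2}\frac{(-\operatorname{ad}A)^{k-1}Y}{k!}.
$$

On the ball $\|Y\|_-\le4p$ we have $\|F(Y)-P\|_-=O(qp^2)$, and $F$ has Lipschitz constant $O(qp)$. For large $x_1$, the map $Y\mapsto-\Pi F(Y)$ is therefore a contraction of this ball. At its fixed point, $\Phi=Y+F(Y)$ satisfies $\Pi\Phi=0$.

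Iterate the map starting from $Y=0$. The iterates are holomorphic in $z$, are Hermitian for real $z$, and converge uniformly. In each iterate, the term labelled $I$ is built only from labels contained in $I$. It is thus independent of $X$, and the identity holds on every subchain. ∎

Split $\Phi=D+\sum_kT_k$. Here $D$ collects the short terms, which are diagonal, and $T_k$ collects the other terms with right end $k$. For $k\ge x_1$ the latter have $|I|>k^\kappa$, so (S4) gives

$$
\|T_k\|\le Ce^{-ck^\theta},\qquad \operatorname{supp}T_k\subset[1,k]. \tag{S5}
$$

The finitely many $k<x_1$ are absorbed into $C$. The terms of $D$ that meet $[1,m]$ lie in $[1,2m]$ and have total norm at most $Ce^{2\nu m^a}$. These bounds also hold on the complex discs of Lemma 3. Finally, define

$$
H^{(m)}=H_0+D+\sum_{k\le m}T_k ,
$$

which commutes with $n_y$ for all $y>m$.

## D. Separation of the many-body levels

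**Lemma 4.** *For all regular $b$ outside a set of dimension zero, the following holds for all large $x$ and every chain containing $x$. If two configurations of the sites $y\ge x$ differ only at $x$, the spectra of $H^{(x-1)}$ in the two corresponding sectors are at least $\delta_x$ apart.*

*Proof.* We show that the sets of $b$ on which the claim fails form a thin sequence. Terms that do not meet $[1,x]$ shift both spectra equally, so we discard them. The others lie in $[1,2x]$, which leaves at most $2x^2$ distinct chains to consider. Write $K=K_x$ and $\rho=\rho_{2x}$.

*Step 1: polynomial approximation.* Cover the regular set by $O(1/\rho)$ cells $[b_0-\rho/4,\,b_0+\rho/4]$ with regular centers $b_0$. On each cell, replace $W_y$ and $\Phi_I$ by their Taylor polynomials of degree $x^3$ at $b_0$.

On the disc $|z-b_0|\le\rho/2$ the total error is at most $2^{-x^3}e^{O(x)}$, which is much smaller than $\delta_x$. The norm bounds of Section C are at most doubled. Supports, diagonality and Hermiticity for real $z$ are preserved.

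*Step 2: avoiding branch points.* Let $M(z)$ be a $d\times d$ matrix polynomial of degree at most $N$ that is Hermitian for real $z$. The square-free part of its characteristic polynomial has a nonzero discriminant, of degree at most $Nd^2$ in $z$. We call the zeros of this discriminant branch points.

Take a disc centered on the real axis that contains no branch point. On its real diameter, the $i$th smallest eigenvalue of $M$ extends holomorphically to the whole disc, where it is bounded by $\|M(z)\|$ [22]. Working at a distance from branch points is an idea from the analytic parametrization of algebraic sets [21].

Let $m_0=\lceil x^\kappa\rceil$. For $m_0\le m<x$ and a configuration $\sigma$ of the sites $y>m$, let $M_m(\sigma)$ be the sum of the terms of $H^{(m)}$ that meet $[1,m]$, evaluated in the sector $\sigma$. This matrix has size at most $2^m$ and norm at most $e^{Cm^a}$. It depends on $\sigma$ only in $(m,2m]$.

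Put $M_m'(\sigma)=M_m(\sigma)-T_m$. This matrix commutes with $n_m$, and

$$
M'_m(\sigma)=\bigoplus_{\sigma_m=0,1}\big[M_{m-1}(\sigma_m,\sigma)+\sigma_mW_m+d_m\big], \tag{S6}
$$

where the scalar $d_m$ is the value of the terms of $D$ with left end $m$.

Set $r_m=\exp(-mx^{2\eta})$. For each $m_0\le m<x$, exclude the points of the cell that lie within $2r_m$ of a branch point of some $M_m(\sigma)$ or $M_m'(\sigma)$. For given $m$, the number of branch points over all cells, chains and configurations is $\exp[O(m+x^{\kappa+\eta})]=\exp[O(mx^\eta)]$. The excluded sets therefore form a thin sequence.

*Step 3: following an eigenvalue down in scale.* Let $b\in\mathcal B$ be a remaining point of the cell. Since $2r_{m_0}<\rho/4$, all discs used below lie in $|z-b_0|\le\rho/2$.

Let $e_m$ and $e_m'$ be the $i$th eigenvalues of $M_m(\sigma)$ and $M_m'(\sigma)$. Their difference $v_m=e_m-e'_m$ is holomorphic on $|z-b|<2r_m$ and is bounded there by $e^{Cm^a}$. On the real diameter, Weyl's inequality and (S5) bound it by $Ce^{-cm^\theta}$.

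We apply the two-constants theorem [17]. It states that a holomorphic function bounded by $B_1$ on a disc, and by $B_0\le B_1$ on a diameter, is bounded by $B_0^\xi B_1^{1-\xi}$ on the concentric disc of half the radius, with a universal $\xi>0$. As $\theta>a$, this gives

$$
|v_m(z)|\le e^{-cm^\theta}\qquad\text{for }|z-b|\le r_m. \tag{S7}
$$

By (S6) and the identity theorem, $e'_m=e_{m-1}+\sigma_mW_m+d_m$ near $b$, for some $\sigma_m$ and some eigenvalue branch $e_{m-1}$ of $M_{m-1}$. Iterating from $m=x-1$ down to $m_0+1$, every eigenvalue in the lemma takes the form

$$
E=\sum_{m_0<y\le x}\sigma_yW_y+\Big(e_{m_0}+\sum_{m_0<y\le x}d_y\Big)+\sum_{m_0<m<x}v_m \tag{S8}
$$

on the real interval $|b'-b|\le r_x/2$, where $r_x=\exp(-x^{1+2\eta})$.

*Step 4: transversality.* Multiply (S8) by $e^{-zx^a}/\gamma$, whose modulus is at most $Ce^{-3b_1x^a/4}$. We estimate Taylor coefficients of order $j\le K$ at points $b'$ of this interval.

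We restore the exact $W_y$ in the first sum and move the approximation error into the bracket. The bracket is then holomorphic on $|z-b|<2r_{m_0}$ and is bounded by $Ce^{2\nu x^a}=Ce^{b_1x^a/4}$. By Cauchy's estimate and (S2), it contributes at most

$$
Ce^{-b_1x^a/2}\,r_{m_0}^{-K}\le e^{-cx^a}.
$$

By (S7), each $v_m$ contributes at most

$$
Ce^{-3b_1x^a/4}\,e^{-cm^\theta}(2/r_m)^K\le Ce^{-3b_1x^a/4}.
$$

The last step holds because $m^{\theta-1}\ge x^{\kappa(\theta-1)}\gg Kx^{2\eta}$, by the second inequality in (S1).

For eigenvalues $E$ and $E'$ from the two sectors, we conclude that

$$
f:=e^{-b'x^a}(E-E')/\gamma=g_s+h,\qquad s_x=\pm1,\qquad \frac{|h^{(j)}|}{j!}\le e^{-cx^a}\quad(j\le K).
$$

Now $K=o(x^a)$ and $r_x\le e^{-K}$. Lemma 1(b) therefore supplies one $j\le K$ for which $|f^{(j)}|/j!\ge e^{-K}/2$ on the whole interval.

If $j=0$, the set $\{|f|\le\delta_x\}$ is empty. Otherwise, by Lemma 2, it consists of at most $2K+1$ intervals, each of length at most

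$$
2e\,(2e^K\delta_x)^{1/K}\le C\exp(-x^{1+3\eta}/2).
$$

*Step 5: counting.* The points of $\mathcal B$ that remain after Step 2 are covered by $\exp[O(x^{1+2\eta})]$ intervals of the kind used in Step 3. On each of them there are $e^{O(x)}$ choices of chain, sector and pair of eigenvalues. The sets on which some $|f|\le\delta_x$ thus form a thin sequence.

Outside these sets, $|E-E'|\ge|\gamma|e^{b_1x^a}\delta_x\ge2\delta_x$. By Weyl's inequality, undoing the approximation of Step 1 leaves a separation of at least $\delta_x$. ∎

## E. Construction of the l-bits

We need one standard fact of perturbation theory [22].

**Lemma 5.** *Let a Hermitian $d\times d$ matrix $M$ commute with orthogonal projections $Q_i$ that sum to $1$, and let the spectra of distinct blocks be at least $\delta$ apart. If $T$ is Hermitian and $\|T\|\le c\delta/d^2$, there is a unitary $u$ with $\|u-1\|\le Cd^2\|T\|/\delta$ such that $u^\dagger(M+T)u$ commutes with every $Q_i$.*

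*Proof.* Integrate the resolvent of $M+T$ around the $\delta/3$-neighborhood of the spectrum of block $i$. The contour has length at most $Cd\delta$. This gives spectral projections $Q_i'$ that sum to $1$ and satisfy $\|Q_i'-Q_i\|\le Cd\|T\|/\delta$. The operator $S=\sum_iQ'_iQ_i$ obeys $Q_i'S=SQ_i$ and $\|S-1\|\le Cd^2\|T\|/\delta$. Take $u=S(S^\dagger S)^{-1/2}$. ∎

Fix $b$ as in Lemma 4, and take $x_0\ge x_1$ large enough that Lemma 4 and the estimates below hold at all sites beyond $x_0$. Start from $U_{x_0}=1$ and $G^{(x_0)}=H^{(x_0)}$. For $k>x_0$ we construct

$$
U_k=U_{k-1}u_k,\qquad G^{(k)}=U_k^\dagger H^{(k)}U_k=G^{(k-1)}+T'_k ,
$$

with the following properties:

- $u_k$ and $T_k'$ are supported in $[1,2k]$;
- $u_k$ commutes with $n_y$ for $y>k$, and $T'_k$ commutes with $n_y$ for $y>x_0$;
- $\|u_k-1\|\le e^{-ck^\theta}$ and $\|T'_k\|\le e^{-ck^\theta}$.

Assume these properties up to $k-1$. Take two configurations of the sites beyond $x_0$ whose rightmost difference is at $x\le k$. Since $U_{x-1}$ commutes with $n_y$ for $y\ge x$, Lemma 4 shows that the corresponding spectra of $G^{(x-1)}$ are $\delta_x$ apart. The later terms $T'_j$ preserve these sectors, and they move each eigenvalue by at most $\sum_{j\ge x}e^{-cj^\theta}\le\delta_x/4$. The spectra of $G^{(k-1)}$ in the two sectors are therefore separated by at least

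$$
\delta_x/2\ge\delta_k/2. \tag{S9}
$$

The terms of $G^{(k-1)}$ that meet $[1,k]$ lie in $[1,2k]$ and have total norm at most $e^{Ck^a}$. For each configuration of $(k,2k]$, apply Lemma 5 to the sum of these terms. The blocks are the configurations of $(x_0,k]$, the perturbation is $T=U_{k-1}^\dagger T_kU_{k-1}$, and $d\le2^k$.

Let $u_k$ be the direct sum of the resulting unitaries. It commutes with all the other terms of $G^{(k-1)}$, since those are diagonal and involve only sites beyond $k$. Both $\|u_k-1\|$ and $\|T_k'\|$ are at most $e^{Ck}\delta_k^{-1}\|T_k\|$. Because $\theta>2-a+4\eta>1$, this is at most $e^{-ck^\theta}$, where $c$ is half the constant in (S5). The induction is complete.

Let $L=\max\Omega$ and put $U=e^AU_L$, with $U_L=1$ if $L\le x_0$. Then

$$
U^\dagger HU=H_0+D+\sum_{k\le x_0}T_k+\sum_{x_0<k\le L}T'_k .
$$

*Proof of (i).* Every term on the right commutes with $n_x$ for $x>x_0$. Give $T'_k$ the label $[1,2k]\cap\Omega$. It then obeys (3). The remaining terms are terms of $\Phi$. For $|I|\ge8R$, (S4) gives $\nu x_I^a\le\mu\Lambda(I)/2$, and hence $\|\Phi_I\|\le Ce^{-\mu|I|x_I^a/4}$. The second inequality in (3) follows from $|I|\le x_I$ and $\theta<1+a$.

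*Proof of (ii).* Expand $e^{\pm A}Oe^{\mp A}$ in nested commutators. In a term that reaches beyond distance $r$, the labels cover $r$ consecutive sites, so their total weight $\Lambda$ is at least $r^{1+a}/2$. All such terms together have norm at most $e^{2\|A\|_+}e^{-\mu r^{1+a}/2}\|O\|$.

In $U_L$, dropping the factors with $k>r/2$ costs at most $Ce^{-cr^\theta}$ and leaves a unitary supported in $[1,r]$. Either this unitary is disjoint from the interval supporting $O$, or its support lies within distance $r$ of that interval. Composing the two approximations proves quasi-locality.

For the entropy, write each $u_k$ as the exponential of an anti-Hermitian operator on $[1,2k]$ of norm at most $2\|u_k-1\|$. The theorem of Ref. [14] then bounds the change caused by $U$ by

$$
C\sum_I|I|\,\|A_I\|+C\sum_kk\,\|u_k-1\|\le C'.
$$

*Proof of (iii).* The commutation relations follow from (i). Since $u_k$ commutes with $n_x$ for $k<x$,

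$$
\|\tau_x-n_x\|\le2\sum_{I\ni x}\|A_I\|+2\sum_{k\ge x}\|u_k-1\|\le Ce^{-cx^a}.
$$

*Proof of (iv).* The argument leading to (S9) also applies to $G^{(L)}=U^\dagger HU$, and gives the separation $\delta_x/2$. This exceeds $\exp(-x^{2-a+\varepsilon})$ for $x>x_0$, because $4\eta<\varepsilon$. ∎
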